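\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Hom}{Hom}
\allowdisplaybreaks

\begin{document}

\title{Quantum affine algebras and ordinary vertex algebras}
\author{Claude}
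\date{Autonomous unpublished manuscript}
\keywords{Quantum affine algebra, Vertex algebra, $\phi$-Coordinated quasi module, Root of unity}
\subjclass[2020]{17B37, 17B69, 81R50}

\begin{abstract}
We show that the representation theory of a quantum affine algebra with complex parameter $q$ is governed by an ordinary vertex algebra. For every symmetrizable Cartan matrix we construct a vertex algebra $V$ with an action of the group generated by $q$ and the central charge. Its equivariant $\phi$-coordinated quasi modules are exactly the direct sums of restricted modules for the even form of the quantum affine algebra and for its shifts. The algebra $V$ depends on the parameters only through their multiplicative relations, and it is simple in finite type at generic level. At roots of unity of odd order the restricted modules become twisted $V$-modules, and the Witt algebra acts by derivations on the completed quantum affine algebra.
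\end{abstract}

\maketitle

\section*{Introduction}

The restricted modules of a given level for an affine Lie algebra are the modules for one vertex algebra. I.~Frenkel and Jing \cite{FJ} asked for a counterpart of this theory for quantum affine algebras. Since quantum currents commute only up to rational functions, the problem has been approached by deforming the locality axiom. This led to the deformed chiral algebras of E.~Frenkel and Reshetikhin \cite{FR}, to the quantum vertex algebras of Etingof and Kazhdan \cite{EK} and of Borcherds \cite{Bo}, and to Li's theory of $\phi$-coordinated quasi modules \cite{Li1,Li2}.

Over the ring $\CC[[h]]$ this program has been carried out. Ko\v{z}i\'{c} \cite{Ko1} identified the restricted modules in type $A$ with the $\phi$-coordinated modules for the Etingof--Kazhdan quantum vertex algebra, and studied the other classical types in \cite{Ko2}. Quantum affinizations in the Drinfeld presentation were treated by Kong \cite{Kn1,Kn3} and by Jing, Kong, Li and Tan \cite{JKLT2}. Less is known when $q$ is a complex number. Li \cite{Li1} attached a weak quantum vertex algebra to each restricted module separately. At roots of unity, Kong \cite{Kn2} recently embedded the smooth weighted modules for Lusztig's form into the equivariant quasi modules for a quantum vertex algebra, and described the image.

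In this paper we show that for complex $q$ the locality axiom need not be deformed. Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, let $d_i$ be positive integers such that $b_{ij}=d_ia_{ij}$ is symmetric, and let $q,p\in\CC^\times$ and $q_i=q^{d_i}$. The number $p$ is the square of the central element, so that $p=q^{2k}$ at level $k$. Throughout the paper we assume that
\begin{equation}\label{adm}
\begin{gathered}
q_i^{2r}\neq1\quad\text{for }1\leqslant r\leqslant\max(1,-a_{ij})\text{ and }i,j\in I,\\
-1\notin q^{\ZZ},\qquad -1\notin(q^{\ve}p)^{\ZZ}\quad\text{for some }\ve=\pm1,
\end{gathered}
\end{equation}
and we take $\ve=1$ whenever possible. This holds for every $p$ if $q$ is not a root of unity. In finite type it also holds at all integral levels if $q$ has odd order greater than $3$.

Let $U$ be the even form of the quantum affine algebra of $A$, with Drinfeld currents $x_i^\pm(z)$ and Cartan currents $k_i^\pm(z)$. Let $U^\mu$, $\mu\in\ZZ^I$, be its shifted versions, so that $U^0=U$; see Section \ref{s1}. There is a unique series $P_i(z)=1+O(z^{-1})$ in the Cartan generators such that $P_i(z)P_i(q^\ve z)k_i^+(z)=1$. The starting point is that the \emph{dressed currents}
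\begin{equation}\label{dress}
e_i(z)=x_i^+(z)P_i(z),\quad f_i(z)=x_i^-(z)P_i(q^\ve z),\quad
\psi_i^+(z)=k_i^-(z)P_i(z)P_i(q^\ve pz),
\end{equation}
together with the normally ordered inverses $\psi_i^-(z)$ of $\psi^+_i(z)$, commute with one another away from finitely many divisors $z=\gamma w$. Here $\gamma$ lies in the group $\Gamma\subset\CC^\times$ generated by $q$ and $p$. Moreover, all the Drinfeld relations can be read off from the orders and the leading terms of their products along these divisors. These data define an ordinary vertex algebra $V$ on which $\Gamma$ acts by automorphisms; see Definition \ref{defV}.

\begin{mthm}
Let $\phi(z,t)=ze^t$. Every restricted $U^\mu$-module is a $\Gamma$-equivariant $\phi$-coordinated quasi $V$-module on which the generators of $V$ act by fixed nonzero multiples of the dressed currents. Conversely, every $\Gamma$-equivariant $\phi$-coordinated quasi $V$-module is, in a unique way, a direct sum $\bigoplus_{\mu\in\ZZ^I}W_\mu$ in which $W_\mu$ arises in this manner from a restricted $U^\mu$-module. The homomorphisms of quasi $V$-modules are the direct sums of homomorphisms of $U^\mu$-modules. In particular, the two structures have the same submodules.
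\end{mthm}

The defining relations of $V$ have coefficients $0,\pm1$. They depend only on $A$ and on the lattice $\{(m,n)\in\ZZ^2:q^mp^n=1\}$. For instance, at a fixed integral level one vertex algebra serves all $q$ that are not roots of unity. The numerical value of $q$ enters only through the equivariance condition. At generic level we prove that the presentation of $V$ is complete.

\begin{thm}\label{simple}
Let $A$ be of finite type and let $q,p$ be multiplicatively independent. Then $V$ is simple. Hence the dressed currents and their $\Gamma$-translates generate the same vertex algebra on all nonzero restricted modules, for all such $q,p$ and all shifts.
\end{thm}

When $\Gamma$ is finite, $V$ is finitely generated and we obtain a conformal symmetry which is not visible in the Drinfeld relations.

\begin{kor}\label{root}
Suppose that $\Gamma$ has finite order $\ell$, and let $\sigma=e^{-2\pi\sqrt{-1}/\ell}\in\Gamma$.
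\begin{enumerate}
\item The Main Theorem holds with $\sigma$-twisted $V$-modules in place of equivariant quasi modules.
\item The completion of $U$ has continuous derivations $L_n$, $n\in\ZZ$, such that $[L_m,L_n]=(m-n)L_{m+n}$ and $\ell L_0$ acts on the currents as $z\partial_z$.
\end{enumerate}
\end{kor}

The idea of dressing goes back to Ding and Feigin \cite{DF}, who multiplied one current of $U_q(\widehat{\mathfrak{sl}}_2)$ by a Heisenberg exponential to make it commute with itself. It is also close to the bicharacter construction in \cite{Bo}. We need one dressing that works for all the currents at once and from which $U$ can be recovered. Locality with respect to a group was introduced in \cite{GK}, and presentations of vertex algebras by locality orders and leading terms are due to Roitman \cite{Ro}. Exponentials of Cartan currents appear as separate generators in \cite{Kn2}. We should point out that $V$ is not presented as a deformation of the affine vertex algebra, and that we do not claim that it has a conformal vector. Roots of unity of even order and forms with divided powers are not treated.

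Sections \ref{s1} and \ref{s2} introduce the two sides of the correspondence. Section \ref{s3} contains the proof of the Main Theorem. Theorem \ref{simple} and Corollary \ref{root} are proved in Section \ref{s4}.

\section{The quantum affine algebra and its restricted modules}\label{s1}

\subsection{Drinfeld presentation}

Put $\beta_{ij}(n)=q^{nb_{ij}}-q^{-nb_{ij}}$ and $\delta(z)=\sum_{n\in\ZZ}z^n$. For $\mu\in\ZZ^I$, the $\CC$-algebra $U^\mu$ is generated by $\kappa_i^{\pm1}$, by $a_{i,n}$ with $n\neq0$, and by the coefficients of $x_i^\pm(z)=\sum_{n\in\ZZ}x^\pm_{i,n}z^{-n}$. Set
$$
k_i^+(z)=\exp\Big(\sum_{n>0}\frac{a_{i,n}}nz^{-n}\Big),\qquad
k_i^-(z)=z^{\mu_i}\kappa_i\exp\Big(\sum_{n>0}\frac{a_{i,-n}}nz^{n}\Big).
$$
The defining relations are
\begin{gather}
[\kappa_i,\kappa_j]=[\kappa_i,a_{j,n}]=0,\qquad
[a_{i,n},a_{j,k}]=\delta_{n+k,0}\,|n|\,\beta_{ij}(n)(1-p^{|n|}),\tag{U1}\\
\begin{gathered}
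{}[a_{i,n},x_j^+(w)]=\beta_{ij}(n)w^nx_j^+(w),\\
{}[a_{i,n},x_j^-(w)]=-p^{\max(0,-n)}\beta_{ij}(n)w^nx_j^-(w),
\end{gathered}\tag{U2}\\
\kappa_ix_j^\pm(w)=q^{\mp2b_{ij}}x_j^\pm(w)\kappa_i,\tag{U3}\\
(z-q^{\pm b_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm b_{ij}}z-w)x_j^\pm(w)x_i^\pm(z),\tag{U4}\\
x_i^+(z)x_j^-(w)-q^{b_{ij}}x_j^-(w)x_i^+(z)=\delta_{ij}\big(\delta(w/z)k_i^+(z)-\delta(w/pz)k_i^-(z)\big),\tag{U5}
\end{gather}
and, for $i\neq j$ and $m=1-a_{ij}$,
\begin{equation}
\sum_{\pi\in\Sg_m}\sum_{k=0}^m(-1)^k\genfrac{[}{]}{0pt}{}{m}{k}_{q_i}
x_i^\pm(z_{\pi1})\cdots x_i^\pm(z_{\pi k})\,x_j^\pm(w)\,x_i^\pm(z_{\pi(k+1)})\cdots x_i^\pm(z_{\pi m})=0.\tag{U6}
\end{equation}
The shifts are analogous to those of \cite{FT}.

\begin{rem}\label{even}
Let $X_i^\pm(z)$, $H_{i,n}$, $K_i$ be the usual Drinfeld generators \cite{Dr,Be}, with the central element $C^{1/2}$ specialized so that $C^2=p$. For $\mu=0$, the relations above are the Drinfeld relations written in terms of
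\begin{gather*}
x_i^+(z)=X_i^+(z),\qquad x_i^-(z)=(q_i-q_i^{-1})X_i^-(z/C)K_i^{-1},\\
a_{i,n}=n(q_i-q_i^{-1})C^{|n|/2}H_{i,n},\qquad \kappa_i=K_i^{-2}.
\end{gather*}
The usual algebra is obtained from $U$ by adjoining the square roots $K_i$. If $q$ is not a root of unity, then $\kappa_i$ determines $K_i$ on any weight module of type $1$. So these modules form a full subcategory of the category of $U$-modules.
\end{rem}

\subsection{Restricted modules and dressed currents}

A \emph{field} on a vector space $W$ is an element of $\Ec(W)=\Hom(W,W((z)))$. A $U^\mu$-module $W$ is \emph{restricted} if the $x_i^\pm(z)$ are fields on $W$ and each vector is annihilated by $a_{i,n}$ for $n\gg0$.

\begin{lem}\label{nilp}
The elements $a_{i,n}$ with $n>0$ are locally nilpotent on a restricted module.
\end{lem}

\begin{proof}
Let $v\in W$. The coefficient of $w^0$ in (U5) shows that $k_i^+(z)v\in W[z^{-1}]$. The algebra $R=\CC[a_{i,1},a_{i,2},\dots]/\operatorname{Ann}v$ is finitely generated. At each maximal ideal of $R$, both $\sum_{n>0}a_{i,n}z^{-n}/n$ and its exponential specialize to polynomials, so the former specializes to zero. By the Nullstellensatz, all $a_{i,n}$ are nilpotent in $R$.
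\end{proof}

It follows that the series
$$
P_i(z)=\exp\Big(-\sum_{n>0}\frac{a_{i,n}z^{-n}}{n(1+q^{-\ve n})}\Big)
$$
and its inverse map $W$ to $W[z^{-1}]$. Hence \eqref{dress} defines fields on $W$. For $n>0$ put
\begin{equation}\label{Ja}
J_{i,-n}=a_{i,-n},\qquad J_{i,n}=\lambda_na_{i,n},\qquad
\lambda_n=\frac{1+(q^\ve p)^{-n}}{1+q^{-\ve n}}.
\end{equation}
By \eqref{adm}, the numbers $\lambda_n$ are defined and nonzero. The fields $\psi_i^\pm$ are
\begin{equation}\label{psi}
\psi_i^\pm(z)=z^{\pm\mu_i}\kappa_i^{\pm1}
\exp\Big(\pm\sum_{n>0}\frac{J_{i,-n}}nz^n\Big)\exp\Big(\mp\sum_{n>0}\frac{J_{i,n}}nz^{-n}\Big).
\end{equation}

\section{The vertex algebra and its equivariant quasi modules}\label{s2}

\subsection{Local pairs}

For $\alpha\in\ZZ[\Gamma]$ let $\alpha[\gamma]$ be the coefficient of $\gamma$, and define $\bar\alpha$ by $\bar\alpha[\gamma]=\alpha[\gamma^{-1}]$. We write $\bq,\bp$ for $q,p$ regarded as elements of $\ZZ[\Gamma]$. Put
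$$
\alpha_n=\sum_\gamma\alpha[\gamma]\gamma^n\in\CC,\qquad \det\alpha=\prod_\gamma\gamma^{\alpha[\gamma]},\qquad
g_\alpha(x)=\prod_\gamma(1-\gamma x)^{-\alpha[\gamma]}.
$$
The Taylor series of $g_\alpha$ is $\exp(\sum_{n>0}\alpha_nx^n/n)$. As rational functions,
\begin{equation}\label{flip}
g_{\bar\alpha}(1/x)=(-x)^{\alpha_0}\det(\alpha)\,g_\alpha(x).
\end{equation}
We use the following convention. A rational function that multiplies a product $a_1(z_1)\cdots a_n(z_n)$ is expanded in $\CC((z_1))\cdots((z_n))$, so that the expansion follows the order of the operators.

A pair $(a,b)$ of fields is \emph{$\alpha$-local} if
$$
g_\alpha(w/z)^{-1}a(z)b(w)=g_\alpha(w/z)^{-1}b(w)a(z).
$$
Negative coefficients of $\alpha$ are allowed, and they prescribe zeros. By \eqref{flip}, the pair $(b,a)$ is then $\bar\alpha$-local. If $(a_r,a_s)$ is $\alpha_{rs}$-local for all $r<s$, we define the \emph{normal product}
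\begin{equation}\label{np}
\no{a_1(z_1)\cdots a_n(z_n)}=\prod_{r<s}g_{\alpha_{rs}}(z_s/z_r)^{-1}\,a_1(z_1)\cdots a_n(z_n).
\end{equation}

\begin{lem}\label{normal}
The right hand side of \eqref{np} does not change if the operators are permuted and the rational prefactor is kept. It lies in $\Hom(W,W((z_1,\dots,z_n)))$. If we set $z_s=\gamma_sw$ for $s$ in a block of consecutive indices, then the normal product of that block becomes a field $b(w)$. For $r$ outside the block, $(a_r,b)$ is $\sum_s\gamma_s\alpha_{rs}$-local, where $\alpha_{rs}=\bar\alpha_{sr}$ for $r>s$. The specialization of \eqref{np} is the normal product with the block replaced by $b(w)$.
\end{lem}

\begin{proof}
Multiply two adjacent operators by their own factor $g^{-1}$. They can then be interchanged. The result is lower truncated in their two variables jointly, and all the other factors have the same expansion in both orders. This proves the first assertion. Moving each operator in turn to the right end proves the second. For the rest, first form the normal product of the block. The remaining factors are expanded in Laurent series in the variables of the block jointly, so we may substitute $z_s=\gamma_sw$ with $a_r$ on either side.
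\end{proof}

\subsection{The vertex algebra $V$}

Let $[b]_{\bq}$ be the Laurent polynomial $(x^b-x^{-b})/(x-x^{-1})$ evaluated at $x=\bq$. Define elements of $\ZZ[\Gamma]$ by
\begin{equation}\label{DNM}
\begin{aligned}
D_{ij}&=\ve(1-\bq^{\ve})[b_{ij}]_{\bq},&\qquad N_{ij}&=D_{ij}+\bq^{b_{ij}},\\
M_{ij}&=D_{ij}-\bp^{-1}\bar D_{ij},& \Lambda_{ij}&=(1-\bp)M_{ij}.
\end{aligned}
\end{equation}
They are symmetric in $i,j$. Omitting the indices, one checks directly that
\begin{equation}\label{ids}
\begin{gathered}
\bar D-D=\bq^b-\bq^{-b},\qquad \bar N=N,\qquad\bar\Lambda=\Lambda,\qquad D_0=M_0=\Lambda_0=0,\\
\det D=q^{-b},\qquad\det M=q^{-2b},\qquad\det\Lambda=1,\\
D_n=-\frac{\beta(n)}{1+q^{-\ve n}},\qquad \bar D_n=-q^{-\ve n}D_n,\qquad M_n=-\lambda_n\beta(n)\qquad(n>0).
\end{gathered}
\end{equation}
For symbols $e_i,f_i,\psi_i^\pm$ and signs $s,s'$, put
\begin{equation}\label{table}
\alpha_{e_ie_j}=\alpha_{f_if_j}=N_{ij},\quad
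\alpha_{\psi_i^\pm e_j}=\pm M_{ij},\quad
\alpha_{\psi_i^\pm f_j}=\mp M_{ij},\quad
\alpha_{\psi_i^s\psi_j^{s'}}=ss'\Lambda_{ij}.
\end{equation}
For $i\neq j$ and $r=1,\dots,m=1-a_{ij}$, put
$$
\gamma_r=q_i^{a_{ij}+2r-2},\qquad n_r=N_{ij}[\gamma_r]+\sum_{s>r}N_{ii}[\gamma_r/\gamma_s].
$$
The numbers $\gamma_1,\dots,\gamma_m$ are distinct by \eqref{adm}.

\begin{defn}\label{defV}
Let $V$ be the vertex algebra with generators $\gamma e_i$, $\gamma f_i$, $\gamma\psi_i^\pm$, where $\gamma\in\Gamma$ and $i\in I$, subject to the following relations and all their $\Gamma$-translates:
\begin{gather}
(\gamma u)_nv=0\quad\text{for }n\geqslant\alpha_{uv}[\gamma]\text{ and each pair $(u,v)$ in \eqref{table}},\tag{V1}\\
(\psi_i^+)_{-\Lambda_{ii}[1]-1}\,\psi_i^-=\vac,\tag{V2}\\
(\gamma e_i)_{n-D_{ij}[\gamma]}\,f_j=\delta_{n,0}\,\delta_{ij}\big(\delta_{\gamma,1}\vac-\delta_{\gamma p,1}\,\gamma\psi_i^+\big)\quad\text{for }n\geqslant0,\tag{V3}\\
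(\gamma_1y_i)_{n_1-1}\cdots(\gamma_my_i)_{n_m-1}\,y_j=0\quad\text{for }y=e,f\text{ and }i\neq j.\tag{V4}
\end{gather}
\end{defn}

Relations (V1) and (V3) bound the order of locality of any two generators. So $V$ exists, as a quotient of a free vertex algebra in the sense of \cite{Ro}. The group $\Gamma$ acts on it by automorphisms. Since $\Lambda_{ii}[1]=2D_{ii}[1]-2D_{ii}[p^{-1}]$, all relations are homogeneous for the weights
\begin{equation}\label{wt}
\Delta_{e_i}=1,\qquad\Delta_{f_i}=-D_{ii}[1],\qquad\Delta_{\psi_i^\pm}=D_{ii}[p^{-1}]-D_{ii}[1],
\end{equation}
where $\Gamma$ preserves weights and $u_nv$ has weight $\Delta_u+\Delta_v-n-1$.

\subsection{Equivariant quasi modules}

Fix a nonzero $\eta\in\CC((z))$ with $\eta(\gamma z)=\eta(z)$ for all $\gamma\in\Gamma$, and put $\phi(z,t)=\exp(t\eta(z)z\partial_z)z$. We shall prove the Main Theorem for every such $\eta$, with the multiples specified in \eqref{scale} below. The statement in the Introduction is the case $\eta=1$.

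Let $V'$ be a vertex algebra on which $\Gamma$ acts by automorphisms. A \emph{$\Gamma$-equivariant $\phi$-coordinated quasi $V'$-module}, or briefly an \emph{equivariant module}, is a space $W$ with a linear map $Y_W\colon V'\to\Ec(W)$ that has the following properties. First, $Y_W(\vac,z)=1$ and $Y_W(\gamma u,z)=Y_W(u,\gamma z)$. Second, for all $u,v\in V'$ the pair $(Y_W(u,z),Y_W(v,z))$ is $\alpha$-local for some $\alpha\in\ZZ[\Gamma]$, and
\begin{equation}\label{assoc}
Y_W(Y(u,t)v,w)=\big(g_\alpha(w/z)\no{Y_W(u,z)Y_W(v,w)}\big)\big|_{z=\phi(w,t)}.
\end{equation}
Here $g_\alpha(w/\phi(w,t))$ is expanded in $\CC((w))((t))$, and the right hand side does not depend on the choice of $\alpha$. This is the notion of \cite{Li2,JKLT1}. The commutativity which we have included is automatic for vertex algebras; see \cite[Sect.~3]{CLTW}. We need the following known construction.

\begin{pro}[{\cite{Li1}, \cite[Thm.~3.11]{JKLT1}, \cite[Sect.~3]{CLTW}}]\label{gen}
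Let $\mathcal F\subset\Ec(W)$ be stable under $a(z)\mapsto a(\gamma z)$ for $\gamma\in\Gamma$, and suppose that each pair in $\mathcal F$ is $\alpha$-local for some $\alpha$. Under the products given by the right hand side of \eqref{assoc}, $\mathcal F$ and $1$ generate a vertex algebra inside $\Ec(W)$. The group $\Gamma$ acts on it by automorphisms, and $W$ is a faithful equivariant module for it.
\end{pro}

Put $\nu(\alpha,\gamma)=\prod_{\gamma'\neq\gamma}(1-\gamma'/\gamma)^{-\alpha[\gamma']}\in\CC^\times$.

\begin{lem}\label{dict}
Let $W$ be an equivariant $V'$-module, let $a=Y_W(u,z)$ and $b=Y_W(v,z)$, and let $\alpha\in\ZZ[\Gamma]$. The pair $(a,b)$ is $\alpha$-local if and only if $Y_W((\gamma u)_nv,w)=0$ for all $\gamma\in\Gamma$ and $n\geqslant\alpha[\gamma]$. In that case
\begin{equation}\label{lead}
Y_W\big((\gamma u)_{\alpha[\gamma]-1}v,w\big)=\nu(\alpha,\gamma)\,\eta(w)^{-\alpha[\gamma]}\,\no{a(\gamma w)b(w)}.
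\end{equation}
\end{lem}

\begin{proof}
The pair is $\alpha'$-local for some $\alpha'$ such that $\alpha'-\alpha$ has nonnegative coefficients. Let $H(z,w)$ be the corresponding normal product. By \eqref{assoc} and equivariance, $Y_W(Y(\gamma u,t)v,w)$ is the value of $g_{\alpha'}(w/z)H(z,w)$ at $z=\gamma\phi(w,t)$. There $1-\gamma w/z=\eta(w)t+O(t^2)$. So the vanishing condition says that $H$ is divisible by $(z-\gamma w)^{\alpha'[\gamma]-\alpha[\gamma]}$ for every $\gamma$. Equivalently, $H=g_{\alpha-\alpha'}(w/z)H'$ with $H'\in\Hom(W,W((z,w)))$. This is $\alpha$-locality with normal product $H'$. The lowest coefficient in $t$ gives \eqref{lead}.
\end{proof}

\section{Proof of the Main Theorem}\label{s3}

We compare both module structures with an intermediate one. Subsection \ref{s31} shows that equivariant $V$-modules are the same as certain families of fields. Subsection \ref{s32} shows that the dressed currents form such a family. Subsection \ref{s33} recovers the Drinfeld generators from an arbitrary family.

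\subsection{Local families}\label{s31}

A \emph{local family} on $W$ consists of fields $e_i,f_i,\psi_i^\pm$, $i\in I$, such that
\begin{gather}
\text{each pair $(u,v)$ in \eqref{table} is $\alpha_{uv}$-local},\tag{L1}\\
\no{\psi_i^+(z)\psi_i^-(z)}=1,\tag{L2}\\
g_{D_{ij}}(w/z)e_i(z)f_j(w)-g_{D_{ij}}(w/z)f_j(w)e_i(z)=\delta_{ij}\big(\delta(w/z)-\delta(w/pz)\psi_i^+(z)\big),\tag{L3}\\
\no{y_i(\gamma_1w)\cdots y_i(\gamma_mw)y_j(w)}=0\quad\text{for }y=e,f\text{ and }i\neq j.\tag{L4}
\end{gather}
Let $\omega\in\ZZ[\Gamma]$ be $1+\bp^{-1}$ if $p\neq1$, and $1$ if $p=1$. The two expansions of $g_\omega(w/z)$ differ by $\sum_{\gamma\in\{1,p^{-1}\}}\nu(\omega,\gamma)\delta(\gamma w/z)$. Hence (L3) holds if and only if $(e_i,f_j)$ is $(\delta_{ij}\omega-D_{ij})$-local and
\begin{equation}\label{L3b}
\nu(\omega,\gamma)\no{e_i(\gamma w)f_i(w)}=\delta_{\gamma,1}-\delta_{\gamma p,1}\,\psi_i^+(\gamma w)\qquad\text{for }\gamma\in\{1,p^{-1}\}.
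\end{equation}
Define nonzero constants by
$$
s_{e_i}=1,\quad s_{f_i}=\nu(D_{ii},1),\quad s_{\psi_i^+}=\frac{\nu(D_{ii},1)}{\nu(D_{ii},p^{-1})},\quad
s_{\psi_i^-}=\frac{\nu(\Lambda_{ii},1)}{s_{\psi_i^+}}.
$$

\begin{lem}\label{family}
The formula
\begin{equation}\label{scale}
Y_W(u,z)=s_u\,\eta(z)^{\Delta_u}u(z),\qquad u=e_i,f_i,\psi_i^\pm,
\end{equation}
gives a bijection between equivariant $V$-module structures on $W$ and local families on $W$. A linear map is a homomorphism of equivariant modules if and only if it intertwines the local families.
\end{lem}

\begin{proof}
Suppose that fields $u(z)$ and vectors $u$ of some vertex algebra with an equivariant module $W$ are related by \eqref{scale}. By Lemma \ref{dict}, conditions (L1), (L2) and (L3) are equivalent to the images of (V1), (V2) and (V3) under $Y_W$. Here we use \eqref{L3b}. The constants $\nu$ cancel by the choice of the $s_u$, and the powers of $\eta$ cancel by homogeneity for the weights \eqref{wt}. Given (L1), Lemma \ref{normal} and $m$ applications of \eqref{lead} show that the image of the left hand side of (V4) is the left hand side of (L4) times a nonzero element of $\CC((w))$.

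Thus an equivariant $V$-module gives a local family. Conversely, given a local family, apply Proposition \ref{gen} to the fields \eqref{scale} and their $\Gamma$-translates. Since $W$ is faithful, the resulting vertex algebra satisfies (V1)--(V4). It therefore receives a $\Gamma$-equivariant homomorphism from $V$. Uniqueness and the last assertion follow from \eqref{assoc}, which expresses $Y_W$ through its values on the generators.
\end{proof}

\subsection{From restricted modules to local families}\label{s32}

\begin{lem}\label{equiv}
Let $W$ carry operators $a_{i,n}$ and $\kappa_i^{\pm1}$ satisfying {\rm(U1)}, and fields $x_i^\pm$. Suppose that the $a_{i,n}$ with $n>0$ are locally nilpotent and annihilate each vector for $n\gg0$. Define $e_i,f_i,\psi_i^\pm$ by \eqref{dress} and \eqref{psi}. Then {\rm(U2)} is equivalent to
\begin{equation}\label{Jef}
[J_{i,n},e_j(w)]=-(M_{ij})_nw^ne_j(w),\quad[J_{i,n},f_j(w)]=(M_{ij})_nw^nf_j(w)\qquad(n\neq0).
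\end{equation}
If it holds, then $e_i,f_i,\psi_i^\pm$ form a local family if and only if {\rm(U3)--(U6)} hold.
\end{lem}

\begin{proof}
We omit the indices $ij$ and put $Q_i(z)=P_i(q^\ve z)$. By \eqref{ids}, the last relation in (U1) is equivalent to
\begin{equation}\label{JJ}
[J_{i,n},J_{j,k}]=-n\Lambda_n\delta_{n+k,0}.
\end{equation}
For $n>0$ it also gives
\begin{align*}
[a_{i,-n},P_j(w)]&=-(1-p^n)D_nw^{-n}P_j(w),\\
[a_{i,-n},Q_j(w)]&=(1-p^n)\bar D_nw^{-n}Q_j(w).
\end{align*}
The first assertion follows from these formulas and the identities
$$
M_n=-\lambda_n\beta(n),\qquad M_{-n}=\beta(n)+(1-p^n)D_n=p^n\beta(n)+(1-p^n)\bar D_n.
$$
By \eqref{JJ} and \eqref{flip}, the fields $\psi_i^\pm$ satisfy (L1) among themselves, and (L2) holds.

Now assume (U2). Then
\begin{equation}\label{PQ}
P_i(z)x_j^\pm(w)=g_{\pm D}(w/z)x_j^\pm(w)P_i(z),\quad
Q_i(z)x_j^\pm(w)=g_{\mp\bar D}(w/z)x_j^\pm(w)Q_i(z),
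\end{equation}
where, exceptionally, the factors $g$ are expanded in powers of $w/z$. We compare the remaining relations one at a time. The exponentials that occur are invertible and can be canceled.

\emph{Relation} (U3). In $\psi_i^+(z)e_j(w)$ and $e_j(w)\psi_i^+(z)$, move the first exponential in \eqref{psi} to the left and the second to the right. By \eqref{Jef}, this produces the factors $g_M(w/z)$ and $g_{\bar M}(z/w)=q^{-2b}g_M(w/z)$ respectively. So $(\psi_i^+,e_j)$ is $M$-local if and only if $\kappa_ie_j=q^{-2b}e_j\kappa_i$. The pairs involving $\psi_i^-$ or $f_j$ differ only by signs.

\emph{Relation} (U4). As rational functions, $g_N(w/z)^{-1}g_D(w/z)=1-q^bw/z$ and, by \eqref{flip} and \eqref{ids}, $g_N(w/z)^{-1}g_D(z/w)=q^b-w/z$. So \eqref{PQ} gives
\begin{equation}\label{ee}
\begin{aligned}
g_N(w/z)^{-1}e_i(z)e_j(w)&=(1-q^bw/z)\,x_i^+(z)x_j^+(w)P_i(z)P_j(w),\\
g_N(w/z)^{-1}e_j(w)e_i(z)&=(q^b-w/z)\,x_j^+(w)x_i^+(z)P_i(z)P_j(w).
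\end{aligned}
\end{equation}
Hence (U4) for $x^+$ is the $N$-locality of $(e_i,e_j)$. For $x^-$, replace $b,D,P$ by $-b,\bar D,Q$ and use $N=\bar D+\bq^{-b}$.

\emph{Relation} (U5). We have $g_D(w/z)g_{-\bar D}(z/w)=q^b$. So by \eqref{PQ}, the left hand side of (L3) is the left hand side of (U5) multiplied on the right by $P_i(z)Q_j(w)$. The same holds for the right hand sides, because $k_i^+(z)P_i(z)Q_i(z)=1$ and $k_i^-(z)P_i(z)Q_i(pz)=\psi_i^+(z)$.

\emph{Relation} (U6). Assume (U4), and put $t=q_i^{\pm1}$ and $a=a_{ij}$. As in Lemma \ref{normal}, the series
$$
\prod_{r<s}(z_r-t^2z_s)\prod_r(z_r-t^aw)\,x_i^\pm(z_1)\cdots x_i^\pm(z_m)x_j^\pm(w)
$$
lies in $\Hom(W,W((z_1,\dots,z_m,w)))$, and it is alternating in $z_1,\dots,z_m$. Write it as $\prod_{r<s}(z_r-z_s)\cdot F$, where $F$ lies in the same space and is symmetric in the $z_r$. By (U4), the left hand side of (U6) equals $\mathcal K F$, where
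$$
\mathcal K=\sum_{\pi\in\Sg_m}\sum_{k=0}^m(-1)^k\genfrac{[}{]}{0pt}{}{m}{k}_{t}\,
\prod_{r<s}\frac{z_{\pi r}-z_{\pi s}}{z_{\pi r}-t^2z_{\pi s}}
\prod_{r\leqslant k}\frac1{z_{\pi r}-t^aw}\prod_{r>k}\frac1{t^az_{\pi r}-w}
$$
and each term is expanded in the order of the corresponding term of (U6). We use the distribution identity proposed by Enriquez \cite{En} and proved by Ding and Jing \cite{DJ}. It states that, up to a sign and a power of $t$,
$$
\mathcal K=\sum_{\pi\in\Sg_m}\prod_{r=1}^mz_{\pi r}^{-1}\,\delta\big(t^{a+2r-2}w/z_{\pi r}\big).
$$
Its coefficients are Laurent polynomials in $t$, so it holds for every $t\neq0$. Consequently (U6) is equivalent to $F(\gamma_1w,\dots,\gamma_mw,w)=0$. Since the $\gamma_r$ are distinct, the computation \eqref{ee}, applied to $m+1$ fields, shows that this is (L4).
\end{proof}

By Lemmas \ref{nilp} and \ref{equiv}, the dressed currents on a restricted $U^\mu$-module form a local family.

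\subsection{From local families to restricted modules}\label{s33}

Let $e_i,f_i,\psi_i^\pm$ be any local family on $W$. Define
\begin{equation}\label{defJ}
J_i(z)=\sum_{n\in\ZZ}J_{i,n}z^{-n}=\big(z\partial_z\no{\psi_i^+(z)\psi_i^-(w)}\big)\big|_{w=z}.
\end{equation}
For the fields \eqref{psi} this agrees with \eqref{Ja}, and it gives $J_{i,0}=\mu_i$.

\begin{lem}\label{heis}
The operators $J_{i,0}$ commute with the local family. Relations \eqref{Jef} and \eqref{JJ} hold, and
\begin{equation}\label{ode}
z\partial_z\psi_i^+(z)=\sum_{n\leqslant0}J_{i,n}z^{-n}\psi_i^+(z)+\psi_i^+(z)\sum_{n>0}J_{i,n}z^{-n}.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be a member of the family. The pairs $(\psi_i^\pm,u)$ are $\pm\alpha$-local for some $\alpha$ with $\alpha_0=0$. Put $H_i(z_1,z_2)=\no{\psi_i^+(z_1)\psi_i^-(z_2)}$. By Lemma \ref{normal},
\begin{equation}\label{triple}
\no{\psi_i^+(z_1)\psi_i^-(z_2)u(w)}=\frac{g_\alpha(w/z_2)}{g_\alpha(w/z_1)}H_i(z_1,z_2)u(w)=\frac{g_\alpha(w/z_2)}{g_\alpha(w/z_1)}u(w)H_i(z_1,z_2).
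\end{equation}
Apply $z_1\partial_{z_1}$, set $z_1=z_2=z$, and use (L2). We get
\begin{equation}\label{both}
J_i(z)u(w)+\sum_{n>0}\alpha_n(w/z)^nu(w)=u(w)J_i(z)-\sum_{n<0}\alpha_n(w/z)^nu(w).
\end{equation}
Thus $[J_{i,n},u(w)]=-\alpha_nw^nu(w)$ for all $n$, which proves the first assertion and \eqref{Jef}. It also gives
$$
[J_{i,n},H_j(z_1,z_2)]=-(\Lambda_{ij})_n(z_1^n-z_2^n)H_j(z_1,z_2),
$$
and \eqref{JJ} follows by differentiation.

Finally take $u=\psi_i^+$. At $z_2=w$, the left hand side of \eqref{triple} is $\psi_i^+(z_1)$, by Lemma \ref{normal} and (L2). So the common value of the two sides of \eqref{both} specializes to $w\partial_w\psi_i^+(w)$ at $z=w$. By the commutation relation just proved, this common value equals $\sum_{n\leqslant0}J_{i,n}z^{-n}\psi_i^+(w)+\psi_i^+(w)\sum_{n>0}J_{i,n}z^{-n}$. This gives \eqref{ode}.
\end{proof}

\begin{lem}\label{boson}
The space $W$ is the direct sum of the joint eigenspaces $W_\mu$ of the operators $J_{i,0}$, with $\mu\in\ZZ^I$. The operators $J_{i,n}$ with $n>0$ are locally nilpotent. On $W_\mu$, formula \eqref{psi} holds for unique invertible operators $\kappa_i$, which commute with each other and with all $J_{j,n}$.
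\end{lem}

\begin{proof}
Put $E_i(z)=\exp(\sum_{n>0}J_{i,-n}z^n/n)$ and $\Phi_i^\pm(z)=E_i(z)^{\mp1}\psi_i^\pm(z)\in\Ec(W)$. The commutation relations in the previous proof give
$$
\Phi_i^s(z)\Phi_j^{s'}(w)=E_i(z)^{-s}E_j(w)^{-s'}\no{\psi_i^s(z)\psi_j^{s'}(w)}.
$$
Since $g_{\Lambda}(x)=g_\Lambda(1/x)$, the fields $\Phi_i^\pm$ commute with each other, and $\Phi_i^+(z)\Phi_i^-(z)=1$. By \eqref{JJ} they also commute with $J_{j,n}$ for $n\geqslant0$. Equation \eqref{ode} becomes
\begin{equation}\label{ode2}
z\partial_z\Phi_i^+(z)=\Phi_i^+(z)\sum_{n\geqslant0}J_{i,n}z^{-n}.
\end{equation}

Let $\mathcal A$ be the commutative algebra generated by the coefficients of all $\Phi_i^\pm$ and by the $J_{i,n}$ with $n\geqslant0$. For $v\in W$ put $R=\mathcal A/\operatorname{Ann}v$. Then $\Phi_i^+(z)$ is a unit of $R((z))$. By the standard description of such units \cite{CC}, $R$ is a finite product of rings over each of which
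$$
\Phi_i^+(z)=z^{\mu_i}\kappa\exp\Big(\sum_{n\neq0}c_nz^n\Big).
$$
Here $\mu_i\in\ZZ$, $\kappa$ is a unit, and the $c_n$ with $n<0$ are nilpotent and almost all zero. Comparison with \eqref{ode2} gives $J_{i,0}=\mu_i$, and $c_n=0$ and $J_{i,n}=-nc_{-n}$ for $n>0$. This proves the first two assertions. It also shows that on $W_\mu$ the series
$$
\kappa_i=z^{-\mu_i}\Phi_i^+(z)\exp\Big(\sum_{n>0}\frac{J_{i,n}}nz^{-n}\Big)
$$
is an invertible operator independent of $z$. Since $\Phi_i^-=(\Phi_i^+)^{-1}$, we obtain \eqref{psi}. The $\kappa_i$ commute with each other and with $J_{j,n}$ for $n\geqslant0$. For $n>0$, the two factors of $\kappa_i$ contribute $-(\Lambda_{ij})_nz^{-n}\kappa_i$ and $(\Lambda_{ij})_nz^{-n}\kappa_i$ to $[J_{j,-n},\kappa_i]$, so this commutator also vanishes.
\end{proof}

We can now finish the proof of the Main Theorem. Each $W_\mu$ is stable under the local family. On $W_\mu$, define $a_{i,n}$ by \eqref{Ja}, which is possible because $\lambda_n\neq0$. Then (U1) holds by Lemmas \ref{heis} and \ref{boson}. Define the fields $x_i^+(z)=e_i(z)P_i(z)^{-1}$ and $x_i^-(z)=f_i(z)P_i(q^\ve z)^{-1}$. By \eqref{Jef} and Lemma \ref{equiv}, these operators make $W_\mu$ a restricted $U^\mu$-module whose dressed currents are the given fields.

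The decomposition and the module structures are forced by \eqref{defJ}, \eqref{psi} and \eqref{dress}. The same formulas show that a linear map intertwines two local families if and only if it preserves the decompositions and is $U^\mu$-linear on each summand. Together with Lemma \ref{family}, this proves the Main Theorem.\qed

\section{Simplicity and conformal symmetry}\label{s4}

\subsection{Generic level}

In this subsection we prove Theorem \ref{simple}. So $A$ is of finite type, $\Gamma$ is free abelian on $q,p$, and $\ve=1$. Since $V$ does not depend on the choice of such $q$ and $p$, we may assume that $q$ is transcendental. By \cite{Be} and Remark \ref{even}, Verma modules are nonzero restricted $U$-modules. Hence $V\neq0$.

We now write $u(z)=Y(u,z)$ for $u\in V$. We call $(u,v)$ \emph{$n$-local} if $u_kv=0$ for $k\geqslant n$, or equivalently if
$$
(z-w)^nu(z)v(w)=(z-w)^nv(w)u(z).
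$$
Lemma \ref{normal} applies with the trivial group, and we use the factors $(z_r-z_s)^n$ in normal products. At $z=w$, the normal product of $u(z)$ and $v(w)$ is the field of $u_{n-1}v$.

A \emph{color} is a pair $c=(i,\gamma)\in I\times\Gamma$. It has \emph{height} $h$ if $\gamma\in p^hq^{\ZZ}$. Put $pc=(i,p\gamma)$ and $e_c=\gamma e_i$, and define $f_c$ and $\psi_c^\pm$ in the same way. For $c'=(j,\gamma')$ put $D(c,c')=D_{ij}[\gamma/\gamma']$ and $N(c,c')=N_{ij}[\gamma/\gamma']$. These numbers vanish unless the heights agree, and $D(c,c)=N(c,c)=-1$. Definition \ref{defV} gives the following orders of locality:
\begin{equation}\label{orders}
\begin{array}{ll}
(e_c,e_{c'}),\ (f_c,f_{c'})\colon& N(c,c'),\\[2pt]
(e_c,f_{c'})\colon&-D(c,c')+\delta_{c',c}+\delta_{c',pc},\\[2pt]
(\psi_c^\pm,e_{c'}),\ (\psi_c^\mp,f_{c'})\colon&\pm\big(D(c,c')-D(c',pc)\big),\\[2pt]
(\psi_c^s,\psi_{c'}^{s'})\colon&ss'\big(D(c,c')+D(c',c)-D(c,pc')-D(c',pc)\big).
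\end{array}
\end{equation}
Moreover, $(e_c)_1f_c=\vac$, $(f_{pc})_0e_c=\psi_c^+$ and $(\psi_c^\pm)_1\psi_c^\mp=\vac$.

Let $\psi$ be one of $\psi_c^\pm$, let $\psi'$ be the other, and put $J=\psi_0\psi'$. Then $[\psi_k,\psi'_l]=J_{k+l}+k\delta_{k+l,0}$. For any generator $v$, the pairs $(\psi,v)$ and $(\psi',v)$ have opposite orders $n$ and $-n$ in \eqref{orders}. Applying $[\psi_{n+k},\psi'_{-n}]$ to $v$, we find
\begin{equation}\label{charge}
J_kv=-n\delta_{k,0}v\qquad(k\geqslant0).
\end{equation}
It follows that $\psi,J,\psi'$ satisfy the relations of $\widehat{\mathfrak{sl}}_2$ at level $1$. As $\psi_{-1}\psi=0$, they generate the lattice vertex algebra of type $A_1$. By \cite{DLM}, $V$ is a direct sum of its irreducible modules. So the Frenkel--Kac formula \cite{FK} holds on $V$:
$$
\psi(z)=E(z)T(z),\quad E(z)=\exp\Big(\sum_{k>0}\frac{J_{-k}}kz^k\Big)S,\quad
T(z)=\exp\Big(-\sum_{k>0}\frac{J_k}kz^{-k}\Big)z^{J_0}.
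$$
Here $S$ is invertible and commutes with $J_k$ for $k\neq0$, the operators $S^{\pm1}$ preserve every ideal of $V$, and $T(z)^{\pm1}$ map $V$ to $V[z^{\pm1}]$. The formula for $\psi'$ has $-J,S^{-1}$ in place of $J,S$. By \eqref{charge} and $n$-locality,
\begin{equation}\label{ET}
(z-w)^nT(z)v(w)=v(w)T(z),\qquad(z-w)^nv(w)E(z)=E(z)v(w).
\end{equation}

\begin{lem}\label{strip1}
Let $c$ have height $h$. Let $B$ be a subalgebra generated by some of the generators of height at most $h$, among which $\psi_c^\pm$ do not occur and only finitely many $\psi_{c'}^\pm$ of height $h$ occur. Every element of the subalgebra generated by $B$ and $\psi_c^\pm$ has a unique expression $\sum_XXb_X$, where $b_X\in B$ and $X$ runs over the monomials $J_{-k_1}\cdots J_{-k_s}S^l$ with $k_1\geqslant\dots\geqslant k_s>0$ and $l\in\ZZ$. If the element lies in an ideal $\Ic$ of $V$, then all $b_X$ lie in $\Ic$.
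\end{lem}

\begin{proof}
By \eqref{charge}, $B$ is stable under $J_k$ for $k\geqslant0$. Hence $\sum_XXB$ is stable under $\psi(z)$ and $\psi'(z)$. It is also stable under $v(w)$ for each generator $v$ of $B$, by \eqref{charge} and the second identity in \eqref{ET} at $z=0$. This proves existence.

Consider the vectors $J$ attached to the generators $\psi_{c''}^+$ of height $h+1$. By \eqref{orders} and \eqref{charge}, their nonnegative modes annihilate all generators of height at most $h$, except that their zero modes act on $\psi_{c'}^\pm$ by $\pm D(c'',pc')$. The matrix $(D_{ij})$ has nonzero determinant in $\CC[\bq^{\pm1}]$, because $\det(b_{ij})\neq0$. So some finite linear combination $J'$ of these vectors commutes with $B$ and satisfies $J'_k\psi=\delta_{k,0}\psi$ and $J'_k\psi'=-\delta_{k,0}\psi'$ for $k\geqslant0$. Consequently $[J'_k,J_l]=k\delta_{k+l,0}$ and $[J'_k,S]=\delta_{k,0}S$ for $k\geqslant0$.

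Thus, on $\sum_XXb_X$, the operator $J'_0$ measures the power of $S$, and $J'_k$ acts as $k\,\partial/\partial J_{-k}$ for $k>0$. Each $b_X$ is therefore obtained from the sum by applying a polynomial in $J'_k$, $J_{-k}$ and $S^{\pm1}$. This proves the last assertion, and the case $\Ic=0$ gives uniqueness.
\end{proof}

Fix a total order on the colors of height $h$, and let $\bc=(c_1\leqslant\dots\leqslant c_r)$ be a sequence of such colors with stabilizer $\Sg_\bc\subset\Sg_r$. A \emph{wheel} in $\bc$ is a set of indices with colors $(i,\gamma\gamma_1),\dots,(i,\gamma\gamma_m),(j,\gamma)$ for some $i\neq j$ and $\gamma\in\Gamma$. Let $\Wc_\bc\subset\CC[[z_1,\dots,z_r]]$ be the space of $\Sg_\bc$-alternating series which vanish whenever the variables of a wheel are set equal. For $c=(i,\gamma)$ and $c'=(j,\gamma')$, the number $\theta(c,c')=N(c,c')-D(c,c')$ is $1$ if $\gamma=q^{b_{ij}}\gamma'$ and $0$ otherwise.

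\begin{lem}\label{shuffle}
The $\Sg_\bc$-antisymmetrizations of the polynomials
\begin{equation}\label{shuf}
\prod_sz_{\pi s}^{k_s}\prod_{s<t}(z_{\pi s}-z_{\pi t})^{\theta(c_{\pi s},c_{\pi t})},\qquad\pi\in\Sg_r,\quad k_s\geqslant0,
\end{equation}
span a dense subspace of $\Wc_\bc$.
\end{lem}

\begin{proof}
Write $c_s=(i_s,\zeta_s)$ and $b(s,t)=b_{i_si_t}$, and let $\Sg$ be the stabilizer of $(i_1,\dots,i_r)$. Consider two $\Sg$-stable ideals of $\CC[x_1^{\pm1},\dots,x_r^{\pm1}]$. The first consists of the functions that vanish on all loci
$$
x_{s_1}=\gamma_1x_t,\ \dots,\ x_{s_m}=\gamma_mx_t,\qquad\text{where }i_{s_1}=\dots=i_{s_m}=i\neq j=i_t.
$$
The second is generated by the products $\prod_{s<t}(x_{\pi s}-q^{b(\pi s,\pi t)}x_{\pi t})$, $\pi\in\Sg_r$. Negu\c{t} and Tsymbaliuk \cite{NT} proved that in finite type the shuffle algebra defined over $\mathbb Q(q)$ by the wheel conditions is generated by its elements in one variable. After multiplication by $\prod_{s<t}(x_s-x_t)$, this says that the two ideals have the same $\Sg$-alternating elements.

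Complete along the $\Sg$-orbit of the point $(\zeta_1,\dots,\zeta_r)$, whose stabilizer is $\Sg_\bc$. Completion commutes with finite intersections and with taking alternating parts. So the completions of the two ideals at this point have the same $\Sg_\bc$-alternating elements. In the coordinates $x_s=\zeta_se^{z_s}$, the first of these spaces is $\Wc_\bc$. Up to units, the second ideal is generated by the products \eqref{shuf} with all $k_s=0$.
\end{proof}

Fix $h_0\leqslant h$. Let $B_f$ be the subalgebra generated by all generators of heights $h_0,\dots,h-1$. Let $B_e$ be generated by $B_f$ and all $f_c$ of height $h$.

\begin{lem}\label{strip2}
Let $y=e$ or $y=f$. Let $F$ be the subalgebra generated by $B=B_y$ and all $y_c$ of height $h$. If $\Ic$ is an ideal of $V$ and $\Ic\cap B=0$, then $\Ic\cap F=0$.
\end{lem}

\begin{proof}
In this proof $c,c',c_s$ denote colors of height $h$. Put
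$$
(\psi_c,\xi_c)=(\psi_c^+,\,f_{pc})\quad\text{if }y=e,\qquad
(\psi_c,\xi_c)=(\psi_c^-,\,(\psi_c^-)_0e_c)\quad\text{if }y=f,
$$
and write $\psi_c(z)=E_c(z)T_c(z)$ as above. We use three facts.
\begin{enumerate}
\item[(a)] The order of $(\psi_c,y_{c'})$ in \eqref{orders} is $D(c,c')$.
\item[(b)] If $v$ is a generator of $B$ and $(\psi_c,v)$ has order $n$ in \eqref{orders}, then $(y_c)_kv=0$ for $k>n$, and $(y_c)_nv\in B$.
\item[(c)] The field $\xi_c(z)$ commutes with the fields of $B$, and $[(\xi_c)_k,y_{c'}(z)]=\delta_{c,c'}z^k\psi_c(z)$.
\end{enumerate}
Facts (a) and (b), and fact (c) for $y=e$, are read off from \eqref{orders} and the line after it. For (c) with $y=f$, use Lemma \ref{normal}. The orders of $\psi_c^-$ and $e_c$ with a generator of $B$ add up to $0$, and their orders with $f_{c'}$ add up to $\delta_{c,c'}$. Computing the normal product of $\psi_c^-,e_c,f_c$ in two ways gives $(\xi_c)_0f_c=(\psi_c^-)_{-1}(e_c)_1f_c=\psi_c^-$.

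\emph{Step 1: a filtration.} Let $F_r$ be the span of the vectors obtained from $B$ by at most $r$ modes of the $y_c$, and let $F_{-1}=0$. By (b) and the Jacobi identity,
\begin{equation}\label{yv}
(z-w)^ny_c(z)v(w)-(z-w)^nv(w)y_c(z)=z^{-1}\delta(w/z)\big((y_c)_nv\big)(w).
\end{equation}
Solving for $v(w)y_c(z)$ and using induction on $r$, we see that $F_r$ is stable under the modes of $B$. Hence $F=\bigcup_rF_r$.

Put $\hat y_c(z)=y_c(z)T_c(z)^{-1}$. By \eqref{ET} and \eqref{yv},
$$
\hat y_c(z)v(w)=(z-w)^nv(w)\hat y_c(z)+z^{-1}\delta(w/z)\big((y_c)_nv\big)(w)T_c(z)^{-1},
$$
where $(z-w)^n$ is a power series in $z$. Also $\hat y_c(z)\vac\in V[[z]]$, and $T_c(z)^{\pm1}B\subset B[z^{\pm1}]$. By induction on the number of modes needed to write $b\in B$, the coefficients of the negative powers of $z$ in $\hat y_c(z)b$ lie in $B$.

\emph{Step 2: generating series.} For $b\in B$ put
$$
G_\bc(b)=\prod_{s<t}(z_s-z_t)^{N(c_s,c_t)}\,y_{c_1}(z_1)\cdots y_{c_r}(z_r)\,T_{c_1}(z_1)^{-1}\cdots T_{c_r}(z_r)^{-1}b.
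$$
By Lemma \ref{normal}, this series lies in $F_r((z_1,\dots,z_r))$. It is $\Sg_\bc$-alternating because $N(c,c)$ is odd, and it vanishes on wheels by (V4). Moving $y_{c_s}(z_s)$ to the last position and applying Step 1, we see that the coefficients of the negative powers of $z_s$ lie in $F_{r-1}$. So, modulo $F_{r-1}$, it is a power series, and every linear form on $F_r/F_{r-1}$ maps it into $\Wc_\bc$. Since the prefactor and the $T_c$ are invertible, the coefficients of all the $G_\bc(b)$ span $F_r$ modulo $F_{r-1}$.

\emph{Step 3: lowering operators.} Let $k\geqslant0$ and $u\in F$. By (c), $(\xi_c)_ku$ lies in the subalgebra generated by $F$ and $\psi_c^\pm$. Let $\partial_{c,k}u\in F$ be its coefficient at the monomial $X=S$, given by Lemma \ref{strip1} applied to $F$. The linear map $\partial_{c,k}$ preserves $\Ic\cap F$. By (c), the mode $(\xi_c)_k$ annihilates $B$ and replaces one factor $y_c(z_s)$ by $z_s^kE_c(z_s)T_c(z_s)$. Move $E_c$ to the left and $T_c$ to the right, using (a) and \eqref{ET}. This gives
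\begin{multline*}
\partial_{c,k}\,y_{c_1}(z_1)\cdots y_{c_r}(z_r)b\\
=\sum_{s:\,c_s=c}z_s^k\prod_{t\neq s}(z_s-z_t)^{-D(c,c_t)}\;y_{c_1}(z_1)\cdots\widehat{y_{c_s}(z_s)}\cdots y_{c_r}(z_r)\,T_c(z_s)b,
\end{multline*}
where the hat marks an omitted factor and all expansions are in $\CC((z_1))\cdots((z_r))$.

In particular, a product $\partial=\partial_{c'_r,k_r}\cdots\partial_{c'_1,k_1}$ maps $F_r$ to $B$ and annihilates $F_{r-1}$. It annihilates $G_\bc(b)$ unless $c'_s=c_{\pi s}$ for all $s$ and some $\pi\in\Sg_r$. In that case, iterating the formula cancels all the operators $T_{c_s}$. Since $N-D=\theta$, we obtain $\partial G_\bc(b)=\pm Rb$, where $R$ is the $\Sg_\bc$-antisymmetrization of \eqref{shuf}.

\emph{Step 4: conclusion.} Let $u\in\Ic\cap F_r$ with $r\geqslant1$. By Step 2,
$$
u\equiv\sum_{\bc,l}\varphi_{\bc,l}\big(G_\bc(b_l)\big)\pmod{F_{r-1}}.
$$
Here the sum is finite, the $b_l\in B$ are linearly independent, and each $\varphi_{\bc,l}$ is a finite linear combination of Taylor coefficients. By Step 3, $\sum_l\varphi_{\bc,l}(R)b_l\in\Ic\cap B=0$ for each $\bc$ and each $R$ as above. By Lemma \ref{shuffle}, every $\varphi_{\bc,l}$ vanishes on $\Wc_\bc$. So $u\in F_{r-1}$ by Step 2. By descending induction, $u\in\Ic\cap B=0$.
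\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $\Ic$ be a proper ideal, so that $\Ic\cap\CC\vac=0$. Fix $h_0$, and suppose that $\Ic$ meets trivially the subalgebra generated by the generators of heights $h_0,\dots,h-1$. Adjoin all $f_c$ of height $h$, then all $e_c$ of height $h$, and then the pairs $\psi_c^\pm$ of height $h$ one at a time. By Lemmas \ref{strip2} and \ref{strip1}, the intersection with $\Ic$ remains zero. Every element of $V$ involves finitely many generators, so induction on $h$ gives $\Ic=0$. For the last assertion, the kernel of $Y_W$ on a nonzero equivariant module is a proper ideal by \eqref{assoc}, and hence it is zero.
\end{proof}

\subsection{Roots of unity}

We finally prove Corollary \ref{root}. Let $\Gamma$ be the group of $\ell$-th roots of unity.

For the first part, take $\eta(z)=1/(\ell z^\ell)$ and put $x=z^\ell$. Then $\eta(z)z\partial_z=\partial_x$ and $\phi(z,t)=(x+t)^{1/\ell}$. Consider the operators $Y_W(u,x^{1/\ell})$. Equivariance is the monodromy condition for a $\sigma$-twisted module. A pair is $\alpha$-local for some $\alpha$ exactly when its commutator is annihilated by a power of $x_1-x_2$. Formula \eqref{assoc} becomes
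$$
t^kY_W(Y(u,t)v,x_2^{1/\ell})=\big((x_1-x_2)^kY_W(u,x_1^{1/\ell})Y_W(v,x_2^{1/\ell})\big)\big|_{x_1^{1/\ell}=(x_2+t)^{1/\ell}}
$$
for $k\gg0$. This identity and locality are together equivalent to the twisted Jacobi identity, by a formal argument given in \cite[Thm.~5.1]{Do}. So the first part is the Main Theorem for this choice of $\eta$.

For the second part, the completion $\widetilde U$ is the algebra of natural endomorphisms of the forgetful functor from restricted $U$-modules to vector spaces, with the topology of pointwise convergence. By Section \ref{s3}, a subspace that is stable under the dressed currents is a submodule. Hence their coefficients generate a dense subalgebra of $\widetilde U$.

Let $\tau^2=0$, and put $\rho(z)=z(1+\tau z^{\ell n}/\ell)$ and $\chi(z)=z\rho'(z)/\rho(z)=1+\tau nz^{\ell n}$. For a restricted $U$-module $W$ and $u=e_i,f_i,\psi_i^\pm$, define fields on $W\oplus\tau W$ by
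\begin{equation}\label{witt}
u^\rho(z)=\chi(z)^{\Delta_u}u(\rho(z))=u(z)+\tau z^{\ell n}\big(\ell^{-1}z\partial_z+n\Delta_u\big)u(z).
\end{equation}
Since $\rho(\gamma z)=\gamma\rho(z)$ for $\gamma\in\Gamma$, the quotient $(1-\gamma'\rho(w)/\rho(z))/(1-\gamma'w/z)$ is a unit of $\CC[\tau][z^{\pm1},w^{\pm1}]$ for every $\gamma'\in\Gamma$. At $z=\gamma w$ it equals $\chi(w)$ if $\gamma=\gamma'$, and $1$ otherwise. Therefore substitution of $\rho$ preserves $\alpha$-locality, and
$$
\no{u^\rho(\gamma w)v^\rho(w)}=\chi(w)^{\Delta_u+\Delta_v-\alpha[\gamma]}\,\no{u(\gamma w')v(w')}\big|_{w'=\rho(w)}.
$$
Longer normal products likewise change by a unit. So the fields $u^\rho$ satisfy (L1) and (L4). They satisfy (L2) and \eqref{L3b} by homogeneity for the weights \eqref{wt}. Thus they form a local family.

This family is an extension of $W$ by $W$, so all its shifts are zero, and $W\oplus\tau W$ is a restricted $U$-module by Subsection \ref{s33}. Multiplication by $\tau$ is an endomorphism of it. Hence $X\in\widetilde U$ acts on it as $X+\tau L_n(X)$, where $L_n(X)$ is natural in $W$. The map $L_n\colon\widetilde U\to\widetilde U$ is a derivation. It is continuous because $L_n(X)v$ is determined by the action of $X$ on $v\in W\oplus\tau W$. By \eqref{witt},
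$$
L_nu(z)=x^n(x\partial_x+n\Delta_u)\,u(z),\qquad x=z^\ell.
$$
This gives $[L_m,L_n]=(m-n)L_{m+n}$ on the coefficients of the dressed currents, and hence on $\widetilde U$ by density. In the same way, $\ell L_0$ coincides with the continuous derivation that acts on all currents as $z\partial_z$.\qed

\end{document}
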